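\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathscr F}
\newcommand{\sL}{\mathscr L}
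\newcommand{\eps}{\varepsilon}
\newcommand{\hu}{\widehat u}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\bS}{\boldsymbol\Sigma}
\newcommand{\bx}{\boldsymbol\xi}
\newcommand{\bb}{\boldsymbol b}
\newcommand{\bq}{\boldsymbol q}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Transport noise and degenerate phase separation]
{Transport noise restores uniqueness for the\\ degenerate Cahn--Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the mobility of a binary mixture vanishes in the pure phases, the Cahn--Hilliard equation has global weak solutions, but their uniqueness has been an open problem for thirty years. Di Primio, Papini and Scarpa asked whether a transport noise can restore it. We show that it can, for the Flory--Huggins potential and the mobility $1-\varphi^2$, on smooth bounded domains in two and three dimensions. We construct one Stratonovich noise with deterministic coefficients that works for every measurable initial datum with values in $[-1,1]$ and mean in a prescribed compact subset of $(-1,1)$. Weak solutions are then pathwise unique and separate instantaneously from the pure phases. This holds almost surely up to a positive stopping time, and for all times with probability arbitrarily close to one. Restarting the noise at finitely many stopping times gives probability one. The intensity of the noise has an integrable singularity at the initial time. For separated $H^2$ data, a stationary noise with finitely many smooth modes is enough.
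\end{abstract}
\maketitle

\section{Introduction}

\subsection{Phase separation with degenerate mobility}
Consider a binary mixture in a bounded region $\OO\subset\R^d$, $d\in\{2,3\}$, and let $\varphi\in[-1,1]$ be the difference of its two concentrations. In the model of Cahn and Hilliard \cite{CH}, demixing is governed by
\begin{equation}\label{eq:det}
\partial_t\varphi=\div(m(\varphi)\nabla\mu),\qquad \mu=-\Delta\varphi+F'(\varphi).
\end{equation}
The physically relevant mobility and potential are
\begin{equation}\label{eq:mF}
m(x)=1-x^2,\qquad F(x)=\theta M(x)-\frac{\theta_0}2x^2,\qquad
M(x)=\frac{(1+x)\log(1+x)+(1-x)\log(1-x)}2,
\end{equation}
where the temperature $\theta>0$ lies below the critical temperature $\theta_0$. The principal part of \eqref{eq:det} is of fourth order and vanishes at the pure phases $\varphi=\pm1$. Thus neither a comparison principle nor uniform parabolicity is available. Elliott and Garcke \cite{EG} constructed global weak solutions in 1996. Their uniqueness and regularity are still listed as open problems, see for instance \cite{CGR}.

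\subsection{Accounting for turbulent stirring}
Di Primio, Papini and Scarpa \cite{DPS} modelled the action of a turbulent flow on the mixture by a transport noise. In Stratonovich form, their system is
\begin{equation}\label{eq:ch}
\begin{cases}
\d\varphi-\div[m(\varphi)\nabla\mu]\,\d t=\sum_k\bs_k\cdot\nabla\varphi\circ\d W^k&\text{in }(0,\infty)\times\OO,\\
\mu=-\Delta\varphi+F'(\varphi)&\text{in }(0,\infty)\times\OO,\\
\partial_{\bn}\varphi=m(\varphi)\nabla\mu\cdot\bn=0&\text{on }(0,\infty)\times\partial\OO,\\
\varphi(0)=\varphi_0&\text{in }\OO.
\end{cases}
\end{equation}
The $W^k$ are independent Brownian motions. The fields $\bs_k$ are divergence free, and they may depend on time and be random. For degenerate mobility, \cite{DPS} proves the existence of martingale solutions, and asks whether the noise can restore uniqueness, or at least improve regularity. The present paper answers this question.

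\subsection{State of the art}
For \eqref{eq:ch} with constant mobility, pathwise uniqueness is proved in \cite{DPS}, and in \cite{Bau} for a quartic potential and critical data. The uniqueness results that we know for degenerate equations with this fourth-order structure require positivity or control of the contact set. They include weak--strong uniqueness for Maxwell--Stefan--Cahn--Hilliard systems \cite{HJT}, the theory of positive solutions of the stochastic thin-film equation \cite{AS}, and uniqueness for the thin-film equation near a stationary profile \cite{John} or in classes with prescribed behaviour at contact points \cite{TC}. Suppression of phase separation by deterministic mixing flows is known for constant mobility and quartic potential \cite{FFIT}.

Transport noise restores uniqueness for the linear transport equation \cite{FGP}. For nonlinear parabolic equations, the work closest to ours builds on the scaling limit of Galeati \cite{Gal}, in which a small-scale noise acts as an additional Laplacian. Flandoli and Luo \cite{FL} and Flandoli, Galeati and Luo \cite{FGL} used this limit to delay or prevent blow-up with high probability. Agresti \cite{AgRD,AgHyp,AgNS} combined it with stochastic maximal regularity, and so reached norms stronger than the energy norm. All these results start from a unique local solution and extend its life. For \eqref{eq:ch}, no such local solution is known for general data containing regions of pure phase.

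\subsection{Aims and novelties of this contribution}
Our main result, Theorem~\ref{th:all}, gives a noise for which \eqref{eq:ch} is well posed for all measurable data with $|\varphi_0|\le1$ and mean bounded away from $\pm1$. This includes completely segregated states, where $\varphi_0=\pm1$ almost everywhere. Uniqueness holds among all bounded solutions that are locally square integrable in time with values in $H^2$. No energy or entropy inequality is assumed. To our knowledge, this is the first uniqueness theorem with such general data for \eqref{eq:det}--\eqref{eq:mF}, with or without noise. The proof has three parts.

First, every weak solution satisfies the entropy identity. Since the noise preserves all integrals $\int_\OO\Phi(\varphi,u)$ of two solutions, this yields a pathwise weak--strong stability estimate whose constants do not depend on the noise.

Second, a small-scale noise of intensity $\nu$ acts as an increase of the temperature from $\theta$ to $\theta+\nu$. We justify this in the uniform norm, following the strategy of \cite{FGL,AgRD,AgHyp}. It settles the case of separated data, with a stationary noise (Theorem~\ref{th:sep}).

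The third part is the main new step. Near $t=0$ we place infinitely many short bursts of noise. We prove that a burst acts on \emph{every} weak solution like a prescribed step of the heat flow, up to an arbitrarily small error in the strong $L^2$ norm. The bursts are chosen backwards in time. Once those after a time $t_j$ are fixed, the growth of errors after $t_j$ is bounded by a constant $\Gamma_j$. We then choose the earlier bursts so that all weak solutions lie within $O(2^{-j}/\Gamma_j)$ of one smooth separated state at time $t_j$. Letting $j\to\infty$ gives both existence and uniqueness. This order of choices is reminiscent of Orlicz's generic uniqueness theorem for ordinary differential equations \cite{Orl}.

\subsection{Scope and further developments}
Our noises are specially chosen. Their stationary part is strong enough to suppress phase separation. The noise of Theorem~\ref{th:sep} satisfies the assumptions of \cite{DPS}. The noise of Theorem~\ref{th:all} does not, because its intensity is unbounded, though integrable, at $t=0$; we therefore prove existence as well. With deterministic coefficients, the global statements hold outside an event of arbitrarily small probability. In Corollary~\ref{cor:as} we remove this event by using restarting times that depend on the solution. We make no claim about the deterministic equation, about It\^o noise, or about a prescribed weak noise.

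\subsection{Plan of the paper}
Section~\ref{sec:main} contains the setting and the statements. Section~\ref{sec:sep} treats separated data, and Section~\ref{sec:all} treats arbitrary data.

\section{Preliminaries, assumptions and main results}\label{sec:main}
Throughout, $\OO\subset\R^d$ is a bounded connected open set with smooth boundary, $d\in\{2,3\}$, and $m,F,M$ are given by \eqref{eq:mF}. The inequality $\theta<\theta_0$ is never used. We work on an arbitrary filtered probability space $(\Omega,\cF,(\cF_t)_{t\ge0},\P)$ with the usual conditions, carrying a sequence $W=(W^k)_k$ of independent $(\cF_t)$-Brownian motions. All constants may depend on $\OO$, $\theta$ and $\theta_0$.

\subsection{Notation and preliminaries}
Let $H=L^2(\OO)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. We write $\overline v$ for the mean of $v$ and $\|v\|_\infty$ for its norm in $L^\infty(\OO)$. Let $A=-\Delta$ with Neumann conditions, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$ and orthonormal eigenfunctions $e_i$. For $s\in\R$, let $V_s$ be the Hilbert space with norm $\|v\|_s=\|(1+A)^{s/2}v\|$. Thus $V_2=\{v\in H^2(\OO):\partial_{\bn}v=0\}$, and $V_{-2}$ is its dual. For $v\in V_2$, the elliptic, Gagliardo--Nirenberg and Sobolev inequalities give
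\begin{equation}\label{eq:GN}
\begin{gathered}
\|D^2v\|\le C\|Av\|,\qquad \|\nabla v\|_{L^4}^2\le C\|v\|_\infty\|Av\|,\\
\|v\|_\infty\le C\|v\|^{1/4}\|v\|_2^{3/4},\qquad \|v\|_\infty+\|\nabla v\|_{L^4}\le C\|v\|_{7/4}.
\end{gathered}
\end{equation}
We use two classes of initial data:
\[
\cX_c=\{v\in H:\ |v|\le1,\ \overline v=c\},\qquad
\cD(R,\delta)=\{g\in V_2:\ \|Ag\|\le R,\ \|g\|_\infty\le1-\delta\}.
\]
The heat semigroup $S(t)=e^{-tA}$ is contractive on $V_s$ and on $L^\infty(\OO)$. For $\tau>0$ its kernel has a positive lower bound $k_\tau$, so $1\pm S(\tau)v\ge k_\tau|\OO|(1\pm c)$ for $v\in\cX_c$. Hence, given $\tau>0$ and $\delta\in(0,1)$, there are $R'>0$ and $\delta'\in(0,1)$ such that
\begin{equation}\label{eq:heat}
S(\tau)\cX_c\subset\cD(R',\delta')\qquad\text{whenever }|c|\le1-\delta.
\end{equation}

\subsection{Variational setting}
For $g\in V_{7/4}$ and $v,\psi\in V_2$, set
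\[
\ip{\cB(g)v}{\psi}=\int_\OO(\Delta v+\theta_0v)\div(m(g)\nabla\psi)+\theta\int_\OO\nabla v\cdot\nabla\psi,\qquad \cA(v)=\cB(v)v.
\]
Since $mM''=1$, the operator $\cA$ is the usual weak form of $-\div(m\nabla\mu)$. Note that $\cB(g)1=0$ and $\ip{\cB(g)v}1=0$. From \eqref{eq:GN} and interpolation we obtain
\begin{align}
\label{eq:Abound}
|\ip{\cA(v)}\psi|&\le C\big(\|v\|_2\|\psi\|_2+\|v\|_2^{3/2}\|\psi\|_\infty^{1/2}\|\psi\|_2^{1/2}\big)&&\text{if }|v|\le1,\\
\label{eq:Blip}
\|\cB(g)-\cB(g')\|_{\sL(V_2,V_{-2})}&\le C(\|g\|_{7/4}+\|g'\|_{7/4})\|g-g'\|_{7/4},\\
\label{eq:Garding}
\ip{\cB(g)v}v&\ge\tfrac\delta2\|v\|_2^2-C(\delta,\|g\|_{7/4})\|v\|^2&&\text{if }\|g\|_\infty\le1-\delta.
\end{align}

We use three known results. For $p\in(2,\infty)$ let $Y_p=(V_{-2},V_2)_{1-1/p,p}$. If $s'<2-4/p<s$, the embeddings $V_s\subset Y_p\subset V_{s'}$ are compact.
\begin{enumerate}[label=\textbf{(F\arabic*)},leftmargin=*]
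\item\label{F:AV} \emph{Local existence} \cite[Theorem 3.3]{AV}. Let $A_0:V_2\to\sL(V_4,H)$ be Lipschitz on bounded sets and let $B_0\in\sL(V_4,\ell^2(V_2))$. Suppose that for each $n$ there are $a_n,b_n>0$ with
\[
(A_0(g)v,(1+A)^2v)-\tfrac12\|B_0v\|^2_{\ell^2(V_2)}\ge a_n\|v\|_4^2-b_n\|v\|_2^2\qquad\text{for }\|g\|_2\le n,\ v\in V_4.
\]
Then, for each $\cF_0$-measurable datum in $V_2$, the equation $\d u+A_0(u)u\,\d t=B_0u\,\d W$ has a unique maximal solution $u\in C([0,T_m);V_2)\cap L^2_{\rm loc}([0,T_m);V_4)$. Almost surely on $\{T_m<\infty\}$, one has $\sup_{t<T_m}\|u\|_2^2+\int_0^{T_m}\|u\|_4^2\,\d t=\infty$.

\item\label{F:MR} \emph{Maximal regularity} \cite{dS}, \cite[Chapter 3]{PS}. Let $\cB\in\sL(V_2,V_{-2})$ satisfy $\ip{\cB v}v\ge a\|v\|_2^2-b\|v\|^2$ with $a>0$. For $t\le T$ and $y\in L^p(0,t;V_2)\cap W^{1,p}(0,t;V_{-2})$,
\[
\|y\|_{L^p(0,t;V_2)}+\|y'\|_{L^p(0,t;V_{-2})}+\sup_{[0,t]}\|y\|_{Y_p}
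\le C\big(\|y(0)\|_{Y_p}+\|y'+\cB y\|_{L^p(0,t;V_{-2})}\big).
\]
The constant depends only on $p,T,a,b$ and $\|\cB\|$. It is independent of $T$ if $b=0$.

\item\label{F:SMR} \emph{Stochastic maximal regularity} \cite[Theorems 1.1 and 1.2]{NVW}. Let $\cB$ be a function of $A$ with $a(1+A)^2\le\cB\le b(1+A)^2$, $a>0$. Let $\d z+\cB z\,\d t=G\,\d W$ and $z(0)=0$, with $G$ progressively measurable. For $\beta\ge0$ and $s'<2-\beta-4/p$,
\[
\E\|z\|^p_{L^p(0,\infty;V_{2-\beta})}+\E\sup_{t\ge0}\|z(t)\|_{s'}^p\le C(p,a,b,\beta,s')\,\E\|G\|^p_{L^p(0,\infty;\ell^2(V_{-\beta}))}.
\]
The case $\beta>0$ follows by applying the case $\beta=0$ to $(1+A)^{-\beta/2}z$.
\end{enumerate}
The last two results also hold on the subspaces of functions with zero mean.

\subsection{The transport noise}
A \emph{noise} is a deterministic sequence $\bS=(\bs_k(t))_k$, $t>0$, of divergence-free fields in $C_c^\infty(\OO;\R^d)$. We require that, on each half-line $[a,\infty)$ with $a>0$, only finitely many $\bs_k$ are nonzero and they are piecewise constant in time with finitely many pieces. The Stratonovich correction is
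\[
\ip{\cL(t)v}\psi=\frac12\sum_k\int_\OO(\bs_k(t)\cdot\nabla v)(\bs_k(t)\cdot\nabla\psi).
\]
For each $N\in\mathbb N$ we fix a finite family $(\bx^N_k)_k$ of divergence-free fields in $C_c^\infty(\OO;\R^d)$, and assume the following.
\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=*]
\item\label{A1} There is $C_0$ such that $\sum_k|\bx_k^N|^2\le C_0$ in $\OO$ for all $N$.
\item\label{A2} The matrices $Q_N=\frac12\sum_k\bx_k^N\otimes\bx_k^N$ converge weakly-$*$ in $L^\infty(\OO)$ to the identity.
\item\label{A3} There are $\omega_N\to0$ such that $\sum_k(\bx_k^N,\boldsymbol f)^2\le\omega_N\|\boldsymbol f\|^2$ for all $\boldsymbol f\in H^d$.
\end{enumerate}
We denote by $\bS(\nu,N)$ the stationary noise $\bs_k=\sqrt\nu\,\bx_k^N$.

\begin{remark}[Small eddies]
Such families exist in every domain; the following is a variant of the vortex noise of \cite{FGLeddy}. Take a nonzero smooth divergence-free field with compact support in $(-\frac12,\frac12)^d$, and let $\bb_1,\dots,\bb_n$ be its images under the symmetries of the cube. By symmetry we can normalize them so that $\frac12\sum_i\int\bb_i\otimes\bb_i$ is the identity. Let $(\bx_k^N)_k$ consist of the fields $\bb_i(Nx-z)$, for all $z\in\mathbb Z^d$ with $N^{-1}(z+[-\frac12,\frac12]^d)\subset\OO$. Then \ref{A1} is clear, and \ref{A2} is the Riemann--Lebesgue lemma for periodic functions. The Cauchy--Schwarz inequality on each cube gives \ref{A3} with $\omega_N=2dN^{-d}$.
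\end{remark}

Set $\cL_Nv=-\div(Q_N\nabla v)$ and $G_Nv=(\bx_k^N\cdot\nabla v)_k$. For every $\beta>0$,
\begin{equation}\label{eq:small}
\|G_Nv\|_{\ell^2(H)}^2\le C_0\|\nabla v\|^2,\qquad
\|\cL_N-A\|_{\sL(V_2,V_{-2})}+\|G_N\|_{\sL(V_1,\ell^2(V_{-\beta}))}\xrightarrow[N\to\infty]{}0.
\end{equation}
Indeed, the products $\partial_iv\,\partial_j\psi$, with $v,\psi$ in the unit ball of $V_2$, form a relatively compact subset of $L^1(\OO)$. So \ref{A2} gives the convergence of $\cL_N$. The convergence of $G_N$ follows because, for every $n$,
\[
\|G_Nv\|^2_{\ell^2(V_{-\beta})}\le\Big(\omega_N\sum_{i\le n}\|e_i\|_\infty^2+C_0(1+\lambda_n)^{-\beta}\Big)\|\nabla v\|^2.
\]

\subsection{Main results: the case of separated data}
\begin{defin}\label{def:sol}
Let $\bS$ be a noise and let $\varphi_0$ be $\cF_0$-measurable with $|\varphi_0|\le1$. A \emph{weak solution} of \eqref{eq:ch} starting from $\varphi_0$ is a pair $(\varphi,\zeta)$, where $\zeta$ is a stopping time with values in $(0,\infty]$ and $\varphi$ is a progressively measurable $H$-valued process on $[0,\zeta)$, such that almost surely:
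\begin{enumerate}[(i)]
\item $\varphi$ is weakly continuous on $[0,\zeta)$, $\varphi(0)=\varphi_0$, $|\varphi|\le1$, and $\varphi\in L^2_{\rm loc}((0,\zeta);V_2)$;
\item for all $\psi\in V_2$ and $0<a<t<\zeta$,
\begin{equation}\label{eq:weak}
(\varphi(t)-\varphi(a),\psi)+\int_a^t\ip{\cA(\varphi)+\cL\varphi}\psi\,\d r
=-\sum_k\int_a^t(\varphi,\bs_k\cdot\nabla\psi)\,\d W^k.
\end{equation}
\end{enumerate}
It is \emph{probabilistically strong} if it is a weak solution also for the usual augmentation of the filtration generated by $\varphi_0$ and $W$. Solutions starting at a positive time are defined in the same way.
\end{defin}

Taking $\psi=1$ shows that weak solutions conserve their mean. The martingale solutions of \cite{DPS} on $[0,T]$ are weak solutions with $\zeta=T$: it suffices to test their flux identity with $\nabla\psi$.

\begin{thm}\label{th:sep}
Let $R>0$ and $\delta\in(0,1)$. There is $\nu_*>0$ such that, for all $\nu\ge\nu_*$ and $\eps\in(0,1)$, there are $N_*$ and $K$ with the following property. If $N\ge N_*$ and $\varphi_0\in\cD(R,\delta)$, then \eqref{eq:ch} with the noise $\bS(\nu,N)$ has a probabilistically strong solution $(\varphi,\zeta)$ such that:
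\begin{enumerate}[(i)]
\item $\P(\zeta=\infty)\ge1-\eps$;
\item every weak solution $(\varphi',\zeta')$ starting from $\varphi_0$ equals $\varphi$ on $[0,\zeta\wedge\zeta')$, almost surely;
\item almost surely, $\varphi\in C([0,\zeta);V_2)$ and, for all $t<\zeta$,
\[
\|\varphi(t)\|_\infty\le1-\delta/4,\qquad\|\varphi(t)-\overline{\varphi_0}\|_{7/4}\le Ke^{-\lambda_1\nu t/2}.
\]
\end{enumerate}
\end{thm}

\subsection{Main results: the case of arbitrary data}
\begin{thm}\label{th:all}
Let $\delta,\eps\in(0,1)$. There are a time $t_0\in(0,\eps]$ and a noise $\bS$, stationary on $[t_0,\infty)$ and satisfying
\begin{equation}\label{eq:budget}
\int_0^{t_0}\Big\|\sum_k|\bs_k(t)|^2\Big\|_\infty\d t\le\eps,
\end{equation}
with the following property. For every $c$ with $|c|\le1-\delta$ and every $\cF_0$-measurable $\varphi_0:\Omega\to\cX_c$, problem \eqref{eq:ch} has a probabilistically strong solution $(\varphi,\zeta)$, with paths in $C([0,\zeta);H)$, such that:
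\begin{enumerate}[(i)]
\item $\zeta>0$ almost surely and $\P(\zeta=\infty)\ge1-\eps$;
\item every weak solution $(\varphi',\zeta')$ starting from $\varphi_0$ equals $\varphi$ on $[0,\zeta\wedge\zeta')$, almost surely;
\item for every $a>0$, almost surely,
\[
\|\varphi(t)\|_\infty\le1-\delta(a),\qquad\|\varphi(t)-c\|_{7/4}\le K(a)e^{-\gamma t}\qquad\text{for }a\le t<\zeta,
\]
where the positive constants $\delta(a),K(a),\gamma$ are deterministic and independent of the datum;
\item for every $T>0$ there is a deterministic function $\varpi_T$, with $\varpi_T(0+)=0$, such that the solutions associated with any two such data satisfy, almost surely,
\[
\sup_{t<T\wedge\zeta\wedge\widetilde\zeta}\|\varphi(t)-\widetilde\varphi(t)\|\le\varpi_T(\|\varphi_0-\widetilde\varphi_0\|).
\]
\end{enumerate}
\end{thm}

Random coefficients allow us to reach probability one. Given stopping times $0=Z_0\le Z_1\le\cdots$, the \emph{restarted noise} equals $\bS(t-Z_n)$ for $Z_n<t\le Z_{n+1}$. A global weak solution for it is an adapted, weakly continuous process on $[0,\infty)$ with the following property: for each $n$, on $\{Z_n<\infty\}$, the pair $(\varphi(Z_n+\cdot),Z_{n+1}-Z_n)$ is a weak solution for $\bS$ and $W(Z_n+\cdot)-W(Z_n)$.

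\begin{cor}\label{cor:as}
Let $\bS$ and $\varphi_0$ be as in Theorem~\ref{th:all}. There are stopping times $Z_n$ of the filtration generated by $\varphi_0$ and $W$, with $\P(Z_n<\infty)\le\eps^n$, such that \eqref{eq:ch} with the restarted noise has a pathwise unique global weak solution. It is probabilistically strong. Almost surely, it converges to $c$ uniformly on $\OO$ at an exponential rate.
\end{cor}

\section{Proof of Theorem \ref{th:sep}}\label{sec:sep}
In Subsections~\ref{ssec:entropy} and~\ref{ssec:ws} the noise is arbitrary, possibly zero. The statements there hold almost surely, simultaneously for all times $a<t$ that lie after the starting times and before the lifetimes of the solutions involved. We abbreviate $\Delta_0v=\Delta v+\theta_0v$.

\subsection{The entropy estimate}\label{ssec:entropy}
\begin{lem}\label{lem:chain}
Let $\varphi,u$ be weak solutions with the same noise and let $\Phi\in C^\infty(\R^2)$. Then
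\[
\Big[\int_\OO\Phi(\varphi,u)\Big]_a^t=-\int_a^t\Big(\ip{\cA(\varphi)}{\partial_1\Phi(\varphi,u)}+\ip{\cA(u)}{\partial_2\Phi(\varphi,u)}\Big)\d r.
\]
\end{lem}
\begin{proof}
By taking differences, it suffices to treat rational $a$. By localization, we may assume that both solutions are bounded in $L^2(a,t;V_2)$. Put $\mathsf v=(\varphi,u)$ and $\mathsf v_\alpha=S(\alpha)\mathsf v$ for $\alpha>0$. Then $\mathsf v_\alpha$ is an It\^o process in $V_2\times V_2$ with components bounded by $1$. We apply It\^o's formula to $\int_\OO\Phi(\mathsf v_\alpha)$ and let $\alpha\to0$.

The test functions in the drift are $\psi^i_\alpha=S(\alpha)\partial_i\Phi(\mathsf v_\alpha)$. Composition with a smooth function is continuous on $V_2$, so $\psi_\alpha^i\to\partial_i\Phi(\mathsf v)$ in $V_2$ for almost every time. By \eqref{eq:GN},
\[
\|\psi^i_\alpha\|_\infty\le C,\qquad\|\psi^i_\alpha\|_2\le C(1+\|\varphi\|_2+\|u\|_2).
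\]
By \eqref{eq:Abound}, the terms containing $\cA$ are therefore dominated by $C(1+\|\varphi\|_2^2+\|u\|_2^2)$, and they converge. The terms containing $\cL$ converge to
\[
-\frac12\sum_k\int_a^t\int_\OO D^2\Phi(\mathsf v)[\bs_k\cdot\nabla\mathsf v,\bs_k\cdot\nabla\mathsf v],
\]
and the It\^o term converges to the opposite quantity. Finally, the stochastic integrands converge in $L^2(\Omega\times(a,t))$ to $\int_\OO\bs_k\cdot\nabla\Phi(\mathsf v)=0$. Along a subsequence, the stochastic integrals thus vanish almost surely, uniformly in $t$.
\end{proof}

For $v\in V_2$ with $|v|\le1$, both $\nabla v$ and $D^2v$ vanish almost everywhere on $\{|v|=1\}$. We set $|\nabla v|^2/m(v)=0$ on this set.

\begin{lem}\label{lem:entropy}
Every weak solution satisfies
\begin{equation}\label{eq:entropy}
\Big[\int_\OO M(\varphi)\Big]_a^t=-\int_a^t\int_\OO\Big(\Delta_0\varphi\,\Delta\varphi+\theta\frac{|\nabla\varphi|^2}{m(\varphi)}\Big).
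\end{equation}
Consequently, with $C$ depending only on $\OO$ and $\theta_0$,
\begin{equation}\label{eq:apriori}
\int_a^t\|\varphi\|_2^2\,\d r\le C(1+t-a),\qquad\Big[\int_\OO M(\varphi)\Big]_a^t\le C(t-a).
\end{equation}
\end{lem}
\begin{proof}
We first recall an inequality of Lions--Villani type \cite{LV}. Let $v\in V_2$ with $|v|\le1$, and let $h=1+\kappa\pm v$ with $\kappa>0$. Integration by parts gives
\[
\int_\OO\frac{|\nabla h|^4}{h^2}=\int_\OO\frac{\div(|\nabla h|^2\nabla h)}h\le C\Big\|\frac{|\nabla h|^2}h\Big\|\,\|D^2v\|.
\]
Let $\kappa\to0$ and use $2/m(v)=1/(1+v)+1/(1-v)$. This yields
\begin{equation}\label{eq:LV}
\big\||\nabla v|^2/m(v)\big\|\le C\|v\|_2.
\end{equation}

Now let $M_\kappa$ be smooth, with $M_\kappa''=1/(m+\kappa)$ on $[-1,1]$ and $M_\kappa(0)=M_\kappa'(0)=0$. Then $M_\kappa\to M$ uniformly on $[-1,1]$. With $f_\kappa=m/(m+\kappa)$,
\[
\ip{\cA(\varphi)}{M_\kappa'(\varphi)}=\int_\OO\Delta_0\varphi\,\big(f_\kappa(\varphi)\Delta\varphi+f_\kappa'(\varphi)|\nabla\varphi|^2\big)+\theta\int_\OO\frac{|\nabla\varphi|^2}{m(\varphi)+\kappa}.
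\]
On $(-1,1)$ we have $f_\kappa\uparrow1$ and $|f_\kappa'|\le\frac2m\cdot\frac\kappa{m+\kappa}$. Hence Lemma~\ref{lem:chain}, \eqref{eq:LV} and dominated convergence give \eqref{eq:entropy}. The bounds \eqref{eq:apriori} follow from $0\le M\le\log2$ and $|\varphi|\le1$.
\end{proof}

By \eqref{eq:apriori}, weak solutions are square integrable in $V_2$ up to their starting time. If the noise is constant just after that time, then \eqref{eq:weak} holds from that time on. In this case $a$ may equal the starting time, in both lemmas and in the next proposition.

\subsection{A weak--strong stability estimate}\label{ssec:ws}
We use the relative entropy
\[
\cH(v|g)=\int_\OO\big(M(v)-M(g)-M'(g)(v-g)\big).
\]
Since $M''\ge1$, and $M$ is bounded on $[-1,1]$ and smooth inside,
\begin{equation}\label{eq:Hequiv}
\tfrac12\|v-g\|^2\le\cH(v|g)\le C_\delta\|v-g\|^2\qquad\text{if }|v|\le1,\ |g|\le1-\delta.
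\end{equation}

\begin{prop}\label{prop:ws}
Let $\varphi,u$ be weak solutions with the same noise, and let $w=\varphi-u$. Whenever $|u|\le1-\delta$ on $[a,t]\times\OO$,
\[
\|w(t)\|^2+\int_a^t\|w\|_2^2\,\d r\le C_\delta\|w(a)\|^2\exp\Big(C_\delta\int_a^t(1+\|u\|_2^8)\,\d r\Big),
\]
provided the last integral is finite. The constant $C_\delta$ does not depend on the noise.
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:chain} to a smooth $\Phi$ with $\Phi(x,y)=M(y)+M'(y)(x-y)$ for $|y|\le1-\delta$. Together with \eqref{eq:entropy}, this shows that $\cH=\cH(\varphi|u)$ is absolutely continuous and
\[
-\cH'=\int_\OO\Big(\Delta_0\varphi\,\Delta\varphi+\theta\frac{|\nabla\varphi|^2}{m(\varphi)}\Big)-\ip{\cA(\varphi)}{M'(u)}-\Big\langle\cA(u),\frac w{m(u)}\Big\rangle.
\]
Define
\[
\bb=-\frac{w(2u+w)}{m(u)}\nabla u,\qquad\bq=\frac{w^2}{m(u)}\nabla u.
\]
Then $m(\varphi)\nabla M'(u)=\nabla u+\bb$ and $m(u)\nabla(w/m(u))=\nabla w-\bb-\bq$. Substituting, we find
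\begin{align*}
-\cH'={}&\int_\OO\Delta_0w\,(\Delta w-\div\bb)+\int_\OO\Delta_0u\,\div\bq\\
&+\theta\int_\OO\Big(\frac{|\nabla\varphi|^2}{m(\varphi)}-2\frac{\nabla\varphi\cdot\nabla u}{m(u)}+\big(m(\varphi)+w^2\big)\frac{|\nabla u|^2}{m(u)^2}\Big).
\end{align*}
The last integrand is nonnegative, by completing the square.

Put $U=1+\|u\|_2$, $X=U^4\|w\|$ and $Y=\|w\|_2$. By \eqref{eq:GN},
\[
\|\nabla u\|_{L^4}^2\le CU,\qquad U\|w\|_\infty\le CX^{1/4}Y^{3/4},\qquad\|\nabla w\|_{L^4}\|\nabla u\|_{L^4}\le CX^{1/8}Y^{7/8}.
\]
Let $f=|w|(|\Delta u|+|\nabla u|^2)+|\nabla w||\nabla u|$. Then $|\div\bb|\le C_\delta f$, $|\div\bq|\le C_\delta|w|f$ and $\|f\|\le C(X^{1/4}Y^{3/4}+X^{1/8}Y^{7/8})$. Moreover, $\int_\OO\Delta_0w\,\Delta w\ge\frac12Y^2-CX^2$. Therefore
\[
\cH'+\tfrac12Y^2\le CX^2+C_\delta\big(Y+X^{1/4}Y^{3/4}\big)\big(X^{1/4}Y^{3/4}+X^{1/8}Y^{7/8}\big)\le\tfrac14Y^2+C_\delta X^2.
\]
Since $X^2\le2U^8\cH$, we conclude by Gronwall's lemma and \eqref{eq:Hequiv}.
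\end{proof}

\subsection{Local strong solutions}
For $v\in V_4$ we have $\cA(v)=m(v)A^2v-2v\nabla v\cdot\nabla\Delta_0v+(\theta-\theta_0m(v))Av$. Applying \eqref{eq:GN} to $Av$ gives $\|\nabla\Delta v\|_{L^4}\le C\|Av\|^{1/8}\|A^2v\|^{7/8}$. Thus, if $\|v\|_\infty\le1-\delta$,
\[
\|\cA(v)-m(v)A^2v\|\le C\big(\|Av\|+\|Av\|^{5/8}\|A^2v\|^{7/8}\big),
\]
and Young's inequality yields
\begin{equation}\label{eq:V2}
(\cA(v),A^2v)\ge\tfrac\delta2\|A^2v\|^2-C_\delta(1+\|Av\|^8)\|Av\|^2.
\end{equation}

\begin{lem}\label{lem:local}
Let the noise be stationary, possibly zero. Let $u_0$ be $\cF_0$-measurable with values in $V_2$ and $\|u_0\|_\infty<1-\delta$. There is a probabilistically strong solution $(u,T^*)$ starting from $u_0$, with $u\in C([0,T^*);V_2)\cap L^2_{\rm loc}([0,T^*);V_4)$ and $\|u\|_\infty<1-\delta$, such that almost surely
\begin{equation}\label{eq:alt}
T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}\|u\|_2^8\,\d t=\infty\quad\text{or}\quad\lim_{t\uparrow T^*}\|u(t)\|_\infty=1-\delta.
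\end{equation}
\end{lem}
\begin{proof}
Let $\widetilde m$ be smooth and positive, equal to $m$ on $[-1+\delta,1-\delta]$ and constant outside $[-1,1]$. Set
\[
A_0(g)v=\div(\widetilde m(g)\nabla\Delta_0v)+\theta Av+\cL v,\qquad B_0v=(\bs_k\cdot\nabla v)_k.
\]
Since $\|\nabla g\|_{L^6}\|\nabla\Delta_0v\|_{L^3}\le C\|g\|_2\|v\|_{7/2}$, the map $A_0$ is Lipschitz on bounded sets. For the same reason, $A_0(g)-\widetilde m(g)A^2$ is bounded from $V_{7/2}$ to $H$, locally uniformly in $g$. As the $\bs_k$ have compact support, $B_0$ is bounded from $V_3$ to $\ell^2(V_2)$. Hence \ref{F:AV} applies, by interpolation, and gives $(u,T_m)$.

Let $T^*$ be the minimum of $T_m$ and the first time at which $\|u\|_\infty=1-\delta$. Before $T^*$, the process $u$ solves \eqref{eq:ch}. By It\^o's formula and \eqref{eq:V2},
\[
\d\|Au\|^2+\tfrac\delta2\|A^2u\|^2\,\d t\le C(1+\|Au\|^8)\|Au\|^2\,\d t+\d\mathscr M,
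\]
where $\mathscr M$ is a continuous local martingale and $C$ depends on $\delta$ and on the noise. With $E(t)=\exp(-C\int_0^t(1+\|Au\|^8)\,\d r)$, we get
\[
E(t)\|Au(t)\|^2+\frac\delta2\int_0^tE\|A^2u\|^2\,\d r\le\|Au_0\|^2+\int_0^tE\,\d\mathscr M .
\]
The right-hand side is a nonnegative local martingale on $[0,T^*)$, so it is almost surely bounded. If $T^*$ and $\int_0^{T^*}\|u\|_2^8\,\d t$ are both finite, the criterion in \ref{F:AV} therefore gives $T^*<T_m$. This proves \eqref{eq:alt}.
\end{proof}

\subsection{The averaged problem}
The expected limit of \eqref{eq:ch} with noise $\bS(\nu,N)$, as $N\to\infty$, is
\begin{equation}\label{eq:avg}
\partial_t\hu+\cA(\hu)+\nu A\hu=0,\qquad\hu(0)=g.
\end{equation}
This is \eqref{eq:ch} with zero noise and temperature $\theta+\nu$. In particular, Proposition~\ref{prop:ws} and Lemma~\ref{lem:local} apply to it. From now on $\gamma=\lambda_1\nu/2$.

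\begin{lem}\label{lem:avg}
For all $R>0$ and $\delta\in(0,1)$ there are $\nu_*=\nu_*(R,\delta)\ge2\theta_0$ and $C_*=C_*(R,\delta)$ with the following property. If $\nu\ge\nu_*$ and $g\in\cD(R,\delta)$, then \eqref{eq:avg} has a unique global solution $\hu_g$. For all $t\ge0$ and $s\in[-2,2]$,
\[
\|\hu_g(t)\|_\infty\le1-\delta/2,\qquad\|A\hu_g(t)\|\le Re^{-\gamma t},\qquad\|\hu_g(t)-S(\nu t)g\|_s\le C_*\nu^{-(2-s)/4}.
\]
\end{lem}
\begin{proof}
Take the local solution of Lemma~\ref{lem:local}, with $\delta/2$ in place of $\delta$. By \eqref{eq:V2},
\[
\frac12\frac{\d}{\d t}\|A\hu\|^2+\lambda_1\nu\|A\hu\|^2\le C_\delta(1+\|A\hu\|^8)\|A\hu\|^2,
\]
with $C_\delta$ independent of $\nu$. If $\gamma>C_\delta(1+R^8)$, a continuity argument gives $\|A\hu(t)\|\le Re^{-\gamma t}$. Since $\cA(\hu)=\cB(\hu)(\hu-\overline g)$, Duhamel's formula then gives
\[
\|\hu(t)-S(\nu t)g\|_{-2}\le\int_0^t\|\cA(\hu)\|_{-2}\,\d r\le C_R/\nu.
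\]
Interpolation with the bound in $V_2$ proves the third estimate. For $s=7/4$ and large $\nu$, it implies $\|\hu\|_\infty\le1-3\delta/4$. The solution is thus global by \eqref{eq:alt}, and unique by Proposition~\ref{prop:ws}.
\end{proof}

For fixed $\nu$, the functions $\hu_g$ are uniformly bounded in $V_2$ and uniformly Lipschitz in time in $V_{-2}$. So they are equicontinuous in $V_s$ for every $s<2$. By Proposition~\ref{prop:ws} and interpolation, the map $g\mapsto\hu_g$ is continuous from $\cD(R,\delta)\subset H$ to $C([0,T];V_s)$.

\subsection{Passage to the limit as $\boldsymbol{N\to\infty}$}
In the rest of this section, we fix $R$, $\delta$ and $\nu\ge\nu_*(R,\delta)$, and the noise is $\bS(\nu,N)$. We denote by $(u,T^*)$ the solution of Lemma~\ref{lem:local}, with $\delta/4$ in place of $\delta$, starting from an $\cF_0$-measurable datum $u_0$ in $V_2$.

\begin{lem}\label{lem:finite}
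Let $\frac74\le s'<s<2$, $T>0$ and $\eps\in(0,1)$. There are $K,\rho>0$ and $N_*$ with the following property. Let $N\ge N_*$, let $g$ be $\cF_0$-measurable with values in $\cD(R,\delta)$, and let $\|u_0-g\|_s\le\rho$. Then, with probability at least $1-\eps$,
\[
T^*>T,\qquad\sup_{[0,T]}\|u-\hu_g\|_{s'}\le\eps,\qquad\int_0^T\|u\|_2^8\,\d t\le K.
\]
\end{lem}
\begin{proof}
Choose $p$ with $s'<2-4/p<s$, so that $p>16$. We may decrease $\eps$, and we take $\rho<\eps$. Set
\[
\chi=T\wedge T^*\wedge\inf\{t<T^*:\|u(t)-\hu_g(t)\|_{s'}\ge\eps\}.
\]
For small $\eps$ we have $\|u\|_\infty\le1-3\delta/8$ and $\|u\|_{s'}\le C$ on $[0,\chi)$. The constants below do not depend on $N$, $\rho$ or the data.

\emph{The stochastic convolution.} Let $\d z+(1+A)^2z\,\d t=\sqrt\nu\,1_{\{t<\chi\}}G_Nu\,\d W$, with $z(0)=0$. We apply \ref{F:SMR} with $\beta=0$, and again with some $0<\beta<2-4/p-s'$. By \eqref{eq:small} and Markov's inequality, there are deterministic numbers $K'$ and $\beta_N\to0$ such that
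\begin{equation}\label{eq:z}
\|z\|_{L^p(0,T;V_2)}\le K',\qquad\sup_{[0,T]}\|z\|_{s'}\le\beta_N
\end{equation}
with probability at least $1-\eps$. From now on we argue pathwise on this event.

\emph{Uniform estimates.} On $[0,\chi)$, the function $y=u-z$ satisfies
\begin{equation}\label{eq:y}
y'+(\cB(u)+\nu\cL_N)y=\big((1+A)^2-\cB(u)-\nu\cL_N\big)z,\qquad y(0)=u_0.
\end{equation}
The right-hand side is bounded in $L^p(0,\chi;V_{-2})$ by $CK'$. By \eqref{eq:Garding}, the operators $\cB(\hu_g(r))+\nu A$, $r\in[0,T]$, satisfy \ref{F:MR} with a common constant $C_1$, independent of $\eps$. By \eqref{eq:Blip}, \eqref{eq:small} and equicontinuity, we can take $\eps$ small, $N$ large and a fixed partition $(r_i)_i$ of $[0,T]$ such that
\[
\|\cB(u(t))+\nu\cL_N-\cB(\hu_g(r_i))-\nu A\|_{\sL(V_2,V_{-2})}\le\frac1{2C_1}\qquad\text{for }t\in[r_i,r_{i+1}],\ t<\chi.
\]
We apply \ref{F:MR} successively on these intervals and absorb the perturbation. This is allowed because $y\in L^p(0,t;V_2)$ for $t<\chi$. Since $\|u_0\|_{Y_p}\le C$, we obtain
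\begin{equation}\label{eq:ybound}
\|y\|_{L^p(0,\chi;V_2)}+\|y'\|_{L^p(0,\chi;V_{-2})}+\sup_{[0,\chi)}\|y\|_{Y_p}\le C.
\end{equation}
In particular $\int_0^\chi\|u\|_2^8\,\d t\le K$, and \eqref{eq:alt} gives $\chi<T^*$.

\emph{Identification of the limit.} We claim that $\sup_{[0,\chi]}\|u-\hu_g\|_{s'}\le\eps/2$ if $\rho$ is small and $N$ is large. This forces $\chi=T$ and proves the lemma.

If the claim fails, there are $N_n\to\infty$, $\rho_n\to0$ and sample paths $(g_n,u_n,y_n,z_n,\chi_n)$ that satisfy \eqref{eq:z}--\eqref{eq:ybound} and violate it. Extend $y_n$ to $[0,T]$ by solving $y'+(1+A)^2y=0$ after $\chi_n$. The bound \eqref{eq:ybound} then holds on $[0,T]$. By the Arzel\`a--Ascoli theorem, along a subsequence,
\[
y_n\to y\quad\text{and}\quad z_n\to0\qquad\text{in }C([0,T];V_{s'})\text{ and weakly in }L^p(0,T;V_2).
\]
We may also assume that $\chi_n\to\chi_\infty$ and that $g_n\to g\in\cD(R,\delta)$ in $H$. Then $\hu_{g_n}\to\hu_g$ in $C([0,T];V_{s'})$, and $y(0)=g$.

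By \eqref{eq:Blip} and \eqref{eq:small}, $\cB(y_n+z_n)+\nu\cL_{N_n}$ converges to $\cB(y)+\nu A$ in operator norm, uniformly in time. Passing to the limit in \eqref{eq:y}, we see that $y$ is a weak solution of \eqref{eq:avg} on $[0,\chi_\infty)$. By Proposition~\ref{prop:ws} and continuity, $y=\hu_g$ on $[0,\chi_\infty]$. Hence $\sup_{[0,\chi_n]}\|u_n-\hu_{g_n}\|_{s'}\to0$, a contradiction.
\end{proof}

\subsection{A weighted estimate near homogeneous states}
\begin{lem}\label{lem:long}
Let $\frac74\le s'<s<2$ and $\eps\in(0,1)$. There are $\rho>0$ and $N_*$ with the following property. Let $N\ge N_*$, $|c|\le1-\delta$, $\overline{u_0}=c$ and $\|u_0-c\|_s\le\rho$. Then, with probability at least $1-\eps$,
\[
T^*=\infty,\qquad\sup_{t\ge0}e^{\gamma t}\|u(t)-c\|_{s'}\le\eps,\qquad\int_0^\infty\|u-c\|_2^8\,\d t\le1.
\]
\end{lem}
\begin{proof}
Choose $p$ with $s'<2-4/p<s$. Since $\nu\ge2\theta_0$, the operator
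\[
\cB_c=\cB(c)+\nu A-\gamma=m(c)A^2+(\theta+\nu-\theta_0m(c))A-\gamma
\]
satisfies $\delta A^2\le\cB_c\le CA^2$ on functions with zero mean. The process $v=e^{\gamma t}(u-c)$ has zero mean and solves
\[
\d v+\cB_cv\,\d t=f\,\d t+\sqrt\nu\,G_Nv\,\d W,\qquad f=(\cB(c)-\cB(u))v+\nu(A-\cL_N)v.
\]
For $\rho<\kappa\le\eps$, with $\kappa$ small, set
\[
\chi=T^*\wedge\inf\{t<T^*:\|v\|_{s'}\ge\kappa\},\qquad\chi_n=\chi\wedge n\wedge\inf\{t<T^*:\|u\|_2\ge n\}.
\]
Before $\chi$ we have $\|u\|_\infty\le1-\delta/2$ and $\|f\|_{-2}\le(C\kappa+o(1))\|v\|_2$. Here $o(1)$ denotes a deterministic quantity that vanishes as $N\to\infty$.

On $[0,\chi_n)$ write $v=y+z$, where $z$ is the stochastic convolution and $y'+\cB_cy=f$, $y(0)=u_0-c$. Introduce the norms
\[
[v]_k=\Big(\E\int_0^{\chi_n}\|v\|_k^p\,\d t\Big)^{1/p},\quad k=1,2,\qquad[v]_*=\Big(\E\sup_{t<\chi_n}\|v\|_{s'}^p\Big)^{1/p},
\]
which are finite. By \ref{F:MR}, by \ref{F:SMR} with $\beta=0$ and $\beta=1$, and by \eqref{eq:small},
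\[
[y]_2+[y]_*\le C\rho+C(\kappa+o(1))[v]_2,\qquad[z]_2+[z]_*\le C[v]_1,\qquad[z]_1\le o(1)[v]_1.
\]
The constants are independent of $\kappa,\rho,c,n$ and $N$. For large $N$, the third inequality gives $[v]_1\le2[y]_1$. The first two then give
\[
[v]_2+[v]_*\le C\rho+C(\kappa+o(1))[v]_2.
\]
We fix $\kappa$ small and $N_*$ large, absorb the last term, and let $n\to\infty$. We obtain $[v]_2+[v]_*\le C\rho$, now with $\chi$ in place of $\chi_n$.

On $\{\chi<\infty\}$, the alternative \eqref{eq:alt} then shows that $\chi<T^*$, so $\|v(\chi)\|_{s'}=\kappa$. Therefore $\P(\chi<\infty)\le(C\rho/\kappa)^p$. By H\"older's inequality,
\[
\E\int_0^\chi\|u-c\|_2^8\,\d t=\E\int_0^\chi e^{-8\gamma t}\|v\|_2^8\,\d t\le C\rho^8.
\]
It remains to take $\rho$ small.
\end{proof}

\subsection{Conclusion of the argument}
\begin{prop}\label{prop:reg}
Let $\nu\ge\nu_*(R,\delta)$, $\frac74\le s'<s<2$ and $\eps\in(0,1)$. There are $K,\rho>0$ and $N_*$ with the following property. Let $N\ge N_*$, and let $g,u_0$ be $\cF_0$-measurable with values in $\cD(R,\delta)$ and $V_2$, respectively. Assume that both have the same deterministic mean $c$ and that $\|u_0-g\|_s\le\rho$. Then there is a weak solution $(u,\zeta)$ starting from $u_0$, with paths in $C([0,\zeta);V_2)$ and $\P(\zeta=\infty)\ge1-\eps$. Almost surely, for all $t<\zeta$, it satisfies $\|u(t)\|_\infty\le1-\delta/4$ and
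\begin{equation}\label{eq:reg}
\|u(t)-\hu_g(t)\|_{s'}\le\eps,\qquad\int_0^t\|u-c\|_2^8\,\d r\le K,\qquad e^{\gamma t}\|u(t)-c\|_{s'}\le K.
\end{equation}
\end{prop}
\begin{proof}
Fix $s''\in(s',s)$. Lemma~\ref{lem:long}, with exponents $s'<s''$ and tolerance $\eps/4$, gives a radius $\rho'\le\eps/4$. By Lemma~\ref{lem:avg}, there is $T$, independent of $g$, such that $\|\hu_g(t)-c\|_2\le\rho'/2$ for $t\ge T$.

Apply Lemma~\ref{lem:finite} on $[0,T]$, with exponents $s''<s$ and tolerance $\rho'/2$. On the resulting event, which belongs to $\cF_T$, we have $\|u(T)-c\|_{s''}\le\rho'$. Now apply Lemma~\ref{lem:long} from time $T$, with datum $u(T)$ on this event and $c$ elsewhere. By Proposition~\ref{prop:ws} and \eqref{eq:alt}, when both applications succeed the new solution coincides with $u$, and $T^*=\infty$.

Thus, for large $K$ and with probability at least $1-\eps$, the solution is global and \eqref{eq:reg} holds with $\eps/2$ and $K/2$. Let $\zeta$ be the minimum of $T^*$ and the first time at which equality holds in one of the bounds \eqref{eq:reg}. It is positive if $\rho$ is small and $K$ is large.
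\end{proof}

To prove Theorem~\ref{th:sep}, apply Proposition~\ref{prop:reg} on the Brownian filtration, with $u_0=g=\varphi_0$ and $s'=7/4$. This gives (i) and (iii). Proposition~\ref{prop:ws} with $a=0$ gives (ii).\qed

\section{Proof of Theorem \ref{th:all}}\label{sec:all}

\subsection{The effect of a short burst of noise}
The next lemma applies to all weak solutions, including those that touch the pure phases.

\begin{lem}\label{lem:burst}
Let $\delta,\eta\in(0,1)$ and $\tau>0$. There is $\ell_*>0$ such that, for each $\ell\in(0,\ell_*]$, there is $N_*$ with the following property. Let $a>0$, and let the noise equal $\bS(\tau/\ell,N)$ on $[a,a+\ell)$, with $N\ge N_*$. Then every weak solution $(\varphi,\zeta)$ with $|\overline{\varphi_0}|\le1-\delta$ satisfies
\[
\P\big(\zeta>a+\ell,\ \|\varphi(a+\ell)-S(\tau)\varphi(a)\|>\eta\big)\le\eta.
\]
\end{lem}
\begin{proof}
We translate $a$ to $0$ and assume $\ell<1$. Put $\nu=\tau/\ell$, $h(t)=S(\nu t)\varphi(0)$ and $g=h(\ell)$. Here $C$ may depend on $\tau$ and $\delta$, but not on $\ell$, $N$ or $\varphi$. Let $P$ be the projection onto the $e_i$ with $1+\lambda_i\le1/\ell$. The spectral theorem gives
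\begin{equation}\label{eq:proj}
\|(1-P)v\|_{s-2}\le\ell\|v\|_s,\qquad\|PS(t)v\|\le C\ell^{-1/8}(1+t^{-7/8})\|v\|_{-2}.
\end{equation}
For $t\le\ell$ with $t<\zeta$, Duhamel's formula reads
\begin{equation}\label{eq:mild}
P(\varphi(t)-h(t))=-\int_0^tPS(\nu(t-r))\cA(\varphi)\,\d r+E(t),
\end{equation}
where
\[
E(t)=\int_0^t1_{\{r<\zeta\}}PS(\nu(t-r))\big[\nu(A-\cL_N)\varphi\,\d r+\sqrt\nu\,G_N\varphi\,\d W\big].
\]
The range of $P$ is finite dimensional, so $S$ extends to a group on it and can be factored out of the stochastic integral. By Doob's inequality, \eqref{eq:small} and \eqref{eq:apriori}, for fixed $\ell$ we have $\E\sup_{[0,\ell]}\|E\|\to0$ as $N\to\infty$, uniformly over all weak solutions. Choose $N_*$ so that $\P(\sup_{[0,\ell]}\|E\|>\ell)\le\eta$ for $N\ge N_*$. We now work on the event $\{\zeta>\ell,\ \sup_{[0,\ell]}\|E\|\le\ell\}$.

\emph{Weak closeness at the final time.} By \eqref{eq:Abound}, \eqref{eq:apriori} and H\"older's inequality,
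\[
\int_0^\ell\|\cA(\varphi)\|_{-2}\,\d t\le C\int_0^\ell(1+\|\varphi\|_2^{3/2})\,\d t\le C\ell^{1/4}.
\]
Together with \eqref{eq:proj} and \eqref{eq:mild}, this gives
\begin{equation}\label{eq:weakclose}
\|\varphi(\ell)-g\|_{-2}\le C\ell^{1/4}.
\end{equation}

\emph{Strong closeness at a nearby time.} We have $\int_0^\ell(1+(\nu t)^{-7/8})\,\d t\le C\ell$. Hence \eqref{eq:proj}, \eqref{eq:mild} and Fubini's theorem give
\[
\int_0^\ell\|P(\varphi-h)\|\,\d t\le C\ell^{-1/8}\cdot\ell\cdot\ell^{1/4}+\ell^2\le C\ell^{9/8}.
\]
For the high modes, $\int_0^\ell\|(1-P)\varphi\|\,\d t\le C\ell^{3/2}$ by \eqref{eq:apriori}, and $\|(1-P)h\|\le C\ell$ on $[\ell/2,\ell]$. Thus $\int_{\ell/2}^\ell\|\varphi-h\|\,\d t\le C\ell^{9/8}$.

For small $\ell$, there is therefore $r\in[\ell-\ell^{17/16},\ell]$ with $\|\varphi(r)-h(r)\|\le C\ell^{1/16}$. Since $\|h(r)-g\|\le C\nu(\ell-r)\le C\ell^{1/16}$, we get
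\begin{equation}\label{eq:strongclose}
\|\varphi(r)-g\|\le C\ell^{1/16}.
\end{equation}

\emph{Strong closeness at the final time.} By \eqref{eq:heat}, $g$ is uniformly separated from $\pm1$ and $\|M'(g)\|_2\le C$. We combine the second bound in \eqref{eq:apriori} with \eqref{eq:Hequiv}, \eqref{eq:weakclose} and \eqref{eq:strongclose}:
\begin{align*}
\tfrac12\|\varphi(\ell)-g\|^2\le\cH(\varphi(\ell)|g)
&=\cH(\varphi(r)|g)+\Big[\int_\OO M(\varphi)\Big]_r^\ell-\big(M'(g),\varphi(\ell)-\varphi(r)\big)\\
&\le C\big(\ell^{1/8}+\ell+\ell^{1/4}+\ell^{1/16}\big).
\end{align*}
The right-hand side is at most $\eta^2/2$ if $\ell_*$ is small.
\end{proof}

\subsection{Construction of the noise}
Fix $\delta$ and $\eps$, and set
\[
\tau_j=2^{-j}\eps/C_0\quad(j\ge0),\qquad s_j=2-2^{-j-3}\quad(j\ge-1),\qquad\eta_{-1}=\eps.
\]
By \eqref{eq:heat}, there are $R_j$ and a nonincreasing sequence $\delta_j>0$ such that $S(\tau_j)\cX_c\subset\cD(R_j,\delta_j)$ for $|c|\le1-\delta$. For $j=0,1,\dots$, given $\eta_{j-1}$, we make the following choices in this order.
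\begin{enumerate}[(1)]
\item Take $\nu_j\ge\nu_*(R_j,\delta_j)$ with $C_*(R_j,\delta_j)\,\nu_j^{-(2-s_{j-1})/4}\le\eta_{j-1}/2$. If $j\ge1$, require also that $\ell_j:=\tau_j/\nu_j$ is at most $2^{-j}\eps$, and at most the number $\ell_*$ of Lemma~\ref{lem:burst} for $(\delta,\eta_{j-1},\tau_j)$.

\item Apply Proposition~\ref{prop:reg} with $R_j,\delta_j,\nu_j$, exponents $s_{j-1}<s_j$ and tolerance $\eta_{j-1}/2$. Call the resulting constants $K_j,\rho_j,N_j$. If $j\ge1$, increase $N_j$ so that Lemma~\ref{lem:burst} applies with $\ell=\ell_j$.

\item Let $\Gamma_j\ge1$ be such that $\Gamma_j^2$ bounds the factor multiplying $\|w(a)\|^2$ in Proposition~\ref{prop:ws} whenever
\[
t-a\le j+1,\qquad|u|\le1-\delta_j/4,\qquad\int_a^t\|u-\overline u\|_2^8\,\d r\le K_0+\dots+K_j.
\]

\item Set $\eta_j=\min\{\rho_j,\ 2^{-j}/\Gamma_j,\ \eta_{j-1}/2\}$.
\end{enumerate}
None of these choices depends on where the time intervals are placed. We can therefore define $t_j=\sum_{i>j}\ell_i$ for $j\ge0$, $t_{-1}=\infty$, and
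\[
\bS(t)=\bS(\nu_j,N_j),\qquad\tau(t)=\tau_j+\nu_j(t-t_j)\qquad\text{for }t_j\le t<t_{j-1}.
\]
Then $t_j\downarrow0$ and $t_0\le\eps$. Since $\tau_j+\nu_j\ell_j=\tau_{j-1}$, the function $\tau$ is continuous, and $\tau(0+)=0$. The bound \eqref{eq:budget} follows from \ref{A1} and $\sum_{j\ge1}\nu_j\ell_j=\tau_0$.

\subsection{The approximated problems}
Let $\varphi_0$ be as in the theorem and put $g_j=S(\tau_j)\varphi_0$. We carry out the construction on the augmented filtration generated by $\varphi_0$ and $W$. The resulting solutions remain solutions for $(\cF_t)$.

We say that $(u,\zeta)$ is \emph{regular at stage $i$} if, almost surely, for all $t\in[t_i,t_{i-1}]$ with $t<\zeta$,
\begin{equation}\label{eq:stage}
\|u(t)\|_\infty\le1-\frac{\delta_i}4,\qquad\|u(t)-S(\tau(t))\varphi_0\|_{s_{i-1}}\le\eta_{i-1},\qquad\int_{t_i}^t\|u-c\|_2^8\,\d r\le K_i.
\end{equation}
Let $(u,\zeta)$ be a weak solution with mean $c$ that is regular at stages $0,\dots,j$. Let $(\varphi',\zeta')$ be any weak solution starting no later than $t_j$. By the choice of $\Gamma_j$,
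\begin{equation}\label{eq:Gamma}
\|\varphi'(t)-u(t)\|^2+\int_{t_j}^t\|\varphi'-u\|_2^2\,\d r\le\Gamma_j^2\|\varphi'(t_j)-u(t_j)\|^2\qquad\text{for }t_j\le t<\zeta\wedge\zeta'\wedge(j+1).
\end{equation}

For each $j$ we build a weak solution $(u^j,\zeta_j)$, starting from $g_j$ at time $t_j$, that is regular at stages $j,j-1,\dots,0$. Suppose that it is alive at a time $t_i$, $i\le j$, with a value in $V_2$ of mean $c$ and $\|u^j(t_i)-g_i\|_{s_i}\le\rho_i$. This is true for $i=j$. We continue it up to $t_{i-1}$, or until it dies, by Proposition~\ref{prop:reg} with $g=g_i$. On the event that it is already dead, we use the datum $g_i$ and discard the result.

Lemma~\ref{lem:avg} and choices (1)--(2) give \eqref{eq:stage}. If $i\ge1$ and the solution survives the stage, then $\|u^j(t_{i-1})-g_{i-1}\|_{s_{i-1}}\le\eta_{i-1}\le\rho_{i-1}$, so the procedure can be repeated. The last stage also gives, with $\gamma=\lambda_1\nu_0/2$,
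\begin{equation}\label{eq:decay}
\|u^j(t)-c\|_{7/4}\le K_0e^{-\gamma(t-t_0)}\qquad\text{for }t_0\le t<\zeta_j.
\end{equation}
The probability of dying at stage $i$ is at most $\eta_{i-1}/2$. Since $\eta_i\le\eta_{i-1}/2$, summation gives
\begin{equation}\label{eq:life}
\P(\zeta_j\le t_i)\le\eta_i\quad(0\le i<j),\qquad\P(\zeta_j<\infty)\le\eps.
\end{equation}

\subsection{Passage to the limit as $\boldsymbol{j\to\infty}$}
Define the stopping time $\zeta=\limsup_j\zeta_j$. By \eqref{eq:life} and Fatou's lemma, $\P(\zeta<t_i)\le\eta_i$ for all $i$, and $\P(\zeta<\infty)\le\eps$. This proves (i).

\subsubsection{Convergence}
Let $k>j$. On $\{\zeta_k>t_j\}$, regularity at stage $j+1$ gives $\|u^k(t_j)-g_j\|\le\eta_j$. Since $\Gamma_j\eta_j\le2^{-j}$, estimate \eqref{eq:Gamma} yields
\begin{equation}\label{eq:cauchy}
\|u^k(t)-u^j(t)\|^2+\int_{t_j}^t\|u^k-u^j\|_2^2\,\d r\le4^{-j}\qquad\text{for }t_j\le t<\zeta_j\wedge\zeta_k\wedge(j+1).
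\end{equation}
Fix a sample point and $0<a<t<\zeta$. The set $\{k:\zeta_k>t\}$ is infinite, and along it $u^k$ is a Cauchy sequence in $C([a,t];H)\cap L^2(a,t;V_2)$. These index sets are nested, so the limits define one process $\varphi$ on $(0,\zeta)$. It is progressively measurable, because $\varphi(t)=\lim_nu^{k_n(t)}(t)$ with $k_n(t)=\min\{k\ge n:t_k<t<\zeta_k\}$.

By lower semicontinuity, $(\varphi,\zeta)$ is regular at every stage and satisfies \eqref{eq:decay}. This proves (iii). The second bound in \eqref{eq:stage} also shows that $\varphi(t)\to\varphi_0$ in $H$ as $t\downarrow0$. We set $\varphi(0)=\varphi_0$.

\subsubsection{Identification of the limiting equation}
Fix $0<a<T$ and $\psi\in V_2$. Let $X(t)$ be the difference of the two sides of \eqref{eq:weak} for $\varphi$. For large $j$, let $J_j=[a,T\wedge\zeta\wedge\zeta_j)$. On $J_j$, estimate \eqref{eq:cauchy} holds with $\varphi$ in place of $u^k$. By \eqref{eq:stage} and \eqref{eq:Blip},
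\[
\|\cA(\varphi)-\cA(u^j)\|_{-2}\le C_a(1+\|\varphi\|_2)\|\varphi-u^j\|_2\qquad\text{on }J_j.
\]
We subtract the equation for $u^j$, and use \eqref{eq:stage} for the drift and Doob's inequality for the stochastic integral. This gives $\E\sup_{J_j}|X|\le C_{a,T,\psi}2^{-j}$. Hence $\sup_{J_j}|X|\to0$ almost surely. Each $t\in[a,T\wedge\zeta)$ belongs to infinitely many $J_j$, so $X(t)=0$. Taking $a$, $T$ and $\psi$ in countable dense sets, we conclude that $(\varphi,\zeta)$ is a probabilistically strong solution.

\subsection{Uniqueness and continuous dependence}
Let $(\varphi',\zeta')$ be any weak solution starting from $\varphi_0$. Since $\sum_i\eta_i<\infty$, Lemma~\ref{lem:burst} and the Borel--Cantelli lemma show that, almost surely,
\[
\|\varphi'(t_{i-1})-S(\tau_{i-1}-\tau_i)\varphi'(t_i)\|\le\eta_{i-1}\qquad\text{for all large }i.
\]
The semigroup is contractive, so for large $j$ and all $k>j$,
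\[
\|\varphi'(t_j)-S(\tau_j-\tau_k)\varphi'(t_k)\|\le\sum_{i\ge j}\eta_i\le2\eta_j.
\]
As $k\to\infty$, we have $\tau_k\to0$ and $\varphi'(t_k)\rightharpoonup\varphi_0$. Hence $\|\varphi'(t_j)-g_j\|\le2\eta_j$. By \eqref{eq:stage}, it follows that $\|\varphi'(t_j)-\varphi(t_j)\|\le3\eta_j$. For $0<t<\zeta\wedge\zeta'$ and large $j$, estimate \eqref{eq:Gamma} with $u=\varphi$ now gives
\[
\|\varphi'(t)-\varphi(t)\|\le3\Gamma_j\eta_j\le3\cdot2^{-j}.
\]
Letting $j\to\infty$ proves (ii).

Finally, let $\varphi,\widetilde\varphi$ be the solutions for two data, and let $j\ge T$. For $t\le t_j$ before both lifetimes, \eqref{eq:stage} gives $\|\varphi(t)-\widetilde\varphi(t)\|\le2\eta_j+\|\varphi_0-\widetilde\varphi_0\|$. For later times we use \eqref{eq:Gamma}. This proves (iv) with
\[
\varpi_T(x)=\inf_{j\ge T}\big(2^{1-j}+\Gamma_jx\big),
\]
and completes the proof of Theorem~\ref{th:all}.\qed

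\subsection{Proof of Corollary \ref{cor:as}}
Let $(\varphi,\zeta)$ be given by Theorem~\ref{th:all}. On $\{\zeta<\infty\}$, both integrals in \eqref{eq:weak} converge as $t\uparrow\zeta$, by \eqref{eq:Abound}, \eqref{eq:apriori} and $|\varphi|\le1$. So $\varphi(t)$ has a weak limit in $\cX_c$, which is $\cF_\zeta$-measurable.

Set $Z_1=\zeta$. On $\{Z_1<\infty\}$, under the conditional probability, apply Theorem~\ref{th:all} to this limit, with the filtration $(\cF_{Z_1+t})_t$ and the Brownian motions $W(Z_1+\cdot)-W(Z_1)$. Let $Z_2-Z_1$ be the new lifetime, and iterate. Then $\P(Z_{n+1}<\infty)\le\eps\,\P(Z_n<\infty)$, so almost surely some $Z_n$ is infinite.

The concatenation of these solutions is a global, probabilistically strong solution for the restarted noise. By (ii) and weak continuity, any global weak solution that agrees with it at $Z_n$ does so up to and including $Z_{n+1}$. Induction on $n$ gives pathwise uniqueness. The exponential convergence follows from (iii) on the last, infinite interval.\qed

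\end{document}
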